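\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sparse graphs with small dilation:\\ degree three and sharper constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ points in $\Reals^D$ and any $0\le k<n$, we compute in $O(n\log n)$
time a graph with at most $n-1+k$ edges, dilation $O(n/(k+1))$, and maximum
degree three. This degree is optimal, and answers a question of Aronov et al.,
who obtained degree five. The graph also has weight proportional to that of a
minimum spanning tree, and the construction works in any doubling metric.
We further show that every large point set has a spanning tree of dilation at
most $6n/7$. For points in convex position we determine the worst-case
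dilation: it is $(2/\pi+o(1))n$ for $k=0$, and $\Theta(n/(k\log(2n/k)))$ for
$k\ge1$.
\end{abstract}

\section{Preliminaries and introduction}

Let $S$ be a set of $n$ points in $\Reals^D$, with $D$ fixed. In a
\emph{geometric graph} $G$ on $S$, an edge $pq$ has its Euclidean length
$|pq|$, and edges may cross. We write $d_G$ for the shortest-path distance.
The \emph{dilation} of $G$ is the largest ratio $d_G(p,q)/|pq|$ over distinct
$p,q\in S$, and $G$ is a \emph{$t$-spanner} if its dilation is at most~$t$.

Connecting $S$ takes $n-1$ edges, and we ask what can be gained from $k$ more.
Let $\Delta(S,k)$ be the least dilation of a graph on $S$ with at most $n-1+k$
edges. Let $\delta(n,k)$ be its supremum over all $n$-point sets, and let
$\delta_C(n,k)$ be its supremum over planar sets in \emph{convex position},
that is, sets lying on the boundary of their convex hull.

Aronov et al.~\cite{A} proved that $\delta(n,k)=\Theta(n/(k+1))$ for
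$0\le k<n$. Their upper bound is attained by a graph of degree five,
computable in $O(n\log n)$ time, and they asked whether degree four or three
suffices. Das and Heffernan~\cite{DH} had achieved degree three for
$k=\eps n$ with constant $\eps>0$. For $D=2$, Buchin, Rehs and
Scheele~\cite{BRS} observed that the method of~\cite{A}, applied to the plane
spanner of Kanj et al.~\cite{KPT}, gives degree four without crossings.

Aronov et al.\ also asked for the leading constant when $k=0$. They proved the
first inequality in
\[
  \frac{2n}{\pi}-1\le\delta_C(n,0)\le\delta(n,0)\le n-1,
\]
and the last one is Eppstein's bound for the minimum spanning tree~\cite{E}.
Buchin et al.~\cite{BRS} showed that the lower bound is nearly exact for the
regular $n$-gon. We know of no earlier upper bound $cn$ with $c<1$, even for
convex position. For $k>0$, the lower bound of~\cite{A} in convex position is
a logarithmic factor below the general upper bound. The related problem of
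approximating $\Delta(S,0)$ within a factor $o(n)$ was recently solved in the
plane by de Berg et al.~\cite{BCKNW}.

\paragraph{Our results.}
We first settle the question about the degree. For all $D$ and all
$0\le k<n$, degree three suffices, with the same asymptotic dilation and
running time (Theorem~\ref{thm:main}). A graph of degree two has at most $n$
edges, so its worst-case dilation is $\Omega(n)$ by the lower bound for $k=1$.
Three is therefore optimal whenever $k\to\infty$.

We then turn to the constant. We prove $\delta(n,0)\le6n/7$ for $n\ge700$, in
every dimension (Theorem~\ref{thm:tree}). For convex position we close both
gaps: $\delta_C(n,k)=\Theta(n/(k\log(2n/k)))$ for $1\le k<n$
(Theorem~\ref{thm:convexk}), and $\delta_C(n,0)=(2/\pi+o(1))n$
(Theorem~\ref{thm:convex}). We do not determine the constant for arbitrary
point sets; it lies between $2/\pi$ and $6/7$.

\paragraph{Notation and terminology.}
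We write $|e|$ for the length of an edge, $w(G)$ for the total length of the
edges of $G$, and $T[p,q]$ for the path between $p$ and $q$ in a tree~$T$.
The \emph{stretch} of a pair $p,q$ in $G$ is $d_G(p,q)/|pq|$. A metric space
is \emph{doubling} if every ball can be covered by a constant number of balls
of half the radius, as is the case in $\Reals^D$.

\section{A constructive upper bound with degree three}

In this section $S$ lies in a doubling metric space, and implied constants
depend only on the doubling constant. We use the following result of Filtser
and Solomon~\cite{FS}, which is due to Gudmundsson et al.~\cite{GLN} in the
Euclidean case.

\begin{lemma}[\cite{FS,GLN}]\label{lem:spanner}
For $n$ points in a doubling metric space, a $2$-spanner with maximum degree
$O(1)$ and weight $O(1)$ times that of a minimum spanning tree can be computed
in $O(n\log n)$ time.
\end{lemma}

Like Aronov et al., we start with a minimum spanning tree $T$ of such a
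spanner, and add a second spanner on a small set of representatives. Our
representatives, however, are \emph{edges} of $T$. We will rearrange $T$ so
that unused degree is available close to each of them.

\paragraph{A metric on the edges of the tree.}
As in~\cite{A}, we have:
\begin{equation}\label{eq:bottleneck}
\text{every edge of $T[p,q]$ has length at most $2|pq|$.}
\end{equation}
Indeed, if we delete such an edge, then some edge of the spanner path from $p$
to $q$ reconnects the tree.

Name the endpoints of each edge $e$ of $T$ arbitrarily $e^-$ and $e^+$, and put
\[
  \rho(e,f):=\max\{|e^-f^-|,\,|e^+f^+|\}\le|e^-f^-|+|e|+|f|.
\]
This is a doubling metric, being a restriction of the product metric on
$S\times S$. Let $B$ be a constant that bounds the degree in
Lemma~\ref{lem:spanner} both for $S$ and for all subsets of $(E(T),\rho)$.
The next lemma is a form of the gap property of Chandra et al.~\cite{CDNS}.

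\begin{lemma}\label{lem:gap}
Distinct edges $e,f$ of $T$ satisfy $\max\{|e|,|f|\}\le2\rho(e,f)$.
\end{lemma}
\begin{proof}
Deleting $e$ separates $e^-$ from $e^+$, but not $f^-$ from $f^+$. So $e$ lies
on $T[e^-,f^-]$ or on $T[e^+,f^+]$, and \eqref{eq:bottleneck} applies. The
argument for $f$ is symmetric.
\end{proof}

\paragraph{Choosing the representatives.}
Let $L:=\lceil(B+1)n/(k+1)\rceil$, so that $L\ge B+1$. An edge $e$ of $T$ is
\emph{heavy} if at least $L$ vertices, counting $e^-$, can be reached from
$e^-$ along edges of $T$ of length at most $|e|$. We scan the heavy edges by
nondecreasing length. We put $e$ into the set $X$, unless $X$ already contains
an edge $f$ with $d_T(e^-,f^-)\le2L|e|$.

For $e\in X$, run a breadth-first search from $e^-$ along edges of length at
most $|e|$. Let $W_e$ consist of the first $L$ vertices found, and let the
\emph{hub} $Q_e$ consist of the first $B+1$.

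\begin{lemma}\label{lem:reps}
The hubs are pairwise disjoint, and $|X|\le n/L$. If $T[p,q]$ has at least $L$
edges, then some $f\in X$ satisfies $|f|\le2|pq|$ and $d_T(p,f^-)\le6L|pq|$.
\end{lemma}
\begin{proof}
Every vertex of $W_e$ is at distance less than $L|e|$ from $e^-$ in $T$. If
$W_e$ met $W_f$ for an edge $f$ chosen before $e$, then
$d_T(e^-,f^-)<2L|e|$, and $e$ would have been rejected. Hence the sets $W_e$
are disjoint, which gives the first two claims.

Let $e$ be the longest of the first $L$ edges of $T[p,q]$. It is heavy, and
\eqref{eq:bottleneck} gives $|e|\le2|pq|$ and $d_T(p,e^-)\le2L|pq|$. Take $f$
to be $e$ if $e\in X$, and otherwise the edge that caused $e$ to be rejected.
\end{proof}

\paragraph{A tree with unused degree.}
The second step of the next proof is the familiar replacement of stars by
paths; see for instance~\cite{KRY1}. The first step ensures that it leaves
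room where we need it.

\begin{lemma}\label{lem:ports}
In linear time we can construct a spanning tree $T''$, and assign to each
$e\in X$ a list of $B$ vertices called its \emph{ports}, such that
\begin{enumerate}
\item $d_{T''}(p,q)=O(d_T(p,q))$ for all $p,q$, and $w(T'')=O(w(T))$;
\item every port of $e$ is at distance $O(|e|)$ from $e^-$ in $T''$;
\item for each vertex, its degree in $T''$ plus its number of occurrences as a
port is at most three.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$ anywhere, and let $v_e$ be the topmost vertex of the subtree $Q_e$.
Whenever a vertex $v\in Q_e\setminus\{v_e\}$ has a child $u$ with $|uv|>|e|$,
make $u$ a child of $v_e$ instead. As $v_e$ is an ancestor of $u$, the result
is a tree $T'$. The hubs are disjoint, so each edge is moved at most once, and
edges inside hubs are not moved. For a moved edge we have
$|uv_e|\le|uv|+B|e|\le(B+1)|uv|$ and $d_{T'}(u,v)\le(2B+1)|uv|$. In $T'$
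every vertex has at most $B(B+1)$ children, and the children of a vertex of
$Q_e\setminus\{v_e\}$ are within distance $|e|$ of it.

Next, for each vertex $v$, sort its children $u_1,\dots,u_j$ in $T'$ by
distance from $v$, and replace the edges $vu_i$ by the path $vu_1\cdots u_j$.
This gives $T''$. Since $|u_{i-1}u_i|\le2|vu_i|$, we have
$d_{T''}(v,u_i)\le2i|vu_i|$ and $w(T'')\le2w(T')$. This proves the first
property.

Each vertex has three slots for edges of $T''$: one towards its parent or
previous sibling, one towards its next sibling, and one towards its first
child. Consider one of the $B$ vertices $v\in Q_e\setminus\{v_e\}$. If $v$ has
no child in $T'$, then its third slot is empty. Otherwise the second slot of
its last child is empty. Different vertices $v$ yield different slots, also
across different hubs. We take the owners of these slots as the ports of~$e$.
They are within distance $(B+1)|e|$ of $e^-$ in $T'$, and hence within
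distance $O(|e|)$ in~$T''$.
\end{proof}

\paragraph{The graph.}
Let $H$ be the spanner of Lemma~\ref{lem:spanner} for $(X,\rho)$. For every
edge $\{e,f\}$ of $H$, add to $T''$ an edge between a port of $e$ and a port
of $f$, using each list entry at most once. Loops and repeated edges are
omitted. The resulting graph $G$ has degree at most three. The number of added
edges is at most $Bn/(2L)<k+1$, and therefore at most~$k$.

\begin{lemma}\label{lem:dilation}
The graph $G$ has dilation $O(L)$ and weight $O(w(T))$.
\end{lemma}
\begin{proof}
Let $\{e,f\}$ be an edge of $H$. By Lemmas~\ref{lem:gap} and~\ref{lem:ports},
the edge added for it has length $O(\rho(e,f))$, and
$d_G(e^-,f^-)=O(\rho(e,f))$. As $H$ is a $2$-spanner, the latter bound holds
for all $e,f\in X$.

Let $p,q\in S$. If $T[p,q]$ has fewer than $L$ edges, then
$d_G(p,q)=O(L|pq|)$ by~\eqref{eq:bottleneck}. Otherwise Lemma~\ref{lem:reps}
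gives $e,f\in X$ of length at most $2|pq|$, with $d_T(p,e^-)$ and $d_T(q,f^-)$
at most $6L|pq|$. Then $\rho(e,f)\le(12L+5)|pq|$, and the route from $p$
through $e^-$ and $f^-$ to $q$ has length $O(L|pq|)$.

To bound the weight, order the edges $e\in X$ by the first visit to $e^-$ in a
depth-first traversal of $T$. The $\rho$-distances between consecutive edges
sum to at most $4w(T)$. So $H$ has weight $O(w(T))$, and the added edges do
too.
\end{proof}

The two spanners and $T$ take $O(n\log n)$ time to compute, and the heavy
edges are found by sorting and union--find. To compute $X$, we need the
distance in $T$ from a query vertex to the nearest vertex $f^-$ with $f$
chosen so far. We use a centroid decomposition of $T$, in which each centroid
stores its distance to the nearest such vertex in its piece. A query or an
insertion then takes $O(\log n)$ time. Each hub is found in constant time, and
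the sets $W_e$ are needed only in the analysis. We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ points in $\Reals^D$, or in any doubling metric space,
and let $0\le k<n$. In $O(n\log n)$ time one can construct a graph on $S$ with
at most $n-1+k$ edges, maximum degree three, dilation $O(n/(k+1))$, and weight
$O(1)$ times that of a minimum spanning tree of~$S$.
\end{theorem}

\section{The case $k=0$}

A minimum spanning tree can have dilation close to $n$ only if it contains a
long path with edges of nearly equal length. We replace most of this path by a
star. The center of the star comes from a theorem of Falconer~\cite{F}: if
every point of a closed rectifiable curve in $\Reals^D$ is at distance at
least $1$ from some other point of the curve, then the curve has length at
least $\pi$. Consequently, a closed polygon of length $\lambda$ lies in a ball
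of radius $\lambda/\pi$ centered on the polygon.

\begin{theorem}\label{thm:tree}
In every dimension, $\delta(n,0)\le6n/7$ for all $n\ge700$.
\end{theorem}
\begin{proof}
Let $t:=6n/7$, and let $T$ be a Euclidean minimum spanning tree of $S$. Every
edge of $T[a,b]$ has length at most $|ab|$. We may assume that some pair $p,q$
has stretch above $t$ in $T$, and we scale so that $|pq|=1$. The path
$P:=T[p,q]$ has length $\ell>t$, and its edges have length at most~$1$. Let
$m$ be its number of edges, and let $u:=n-1-m$.

By Falconer's theorem for the polygon $P+pq$, some vertex $c$ of $P$ is within
distance $(\ell+1)/\pi+1/2\le R:=\ell/\pi+1$ of all of $P$. Let $s(\theta)$ be
the total length of those edges of $P$ that have length at most~$\theta$.

Suppose first that some $\theta\in[2/\pi,3/\pi]$ satisfies
\begin{equation}\label{eq:star}
  s(\theta)\le2\theta(t-u)-4R-2.
\end{equation}
Then $u<t$, and $s(\theta)<2R$ because $\theta t<3R$. Delete the edges of $P$
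longer than $\theta$, which breaks $P$ into subpaths. In each subpath not
containing $c$, join $c$ to a vertex within $1/2$ of the midpoint, measured
along the subpath. This gives a spanning tree $T^*$. A vertex on a subpath of
length $\lambda$ is within distance $R+(\lambda+1)/2$ of $c$ in $T^*$. This
holds for the subpath containing $c$ as well, since $\lambda<2R$.

Consider a pair $a,b$. We deleted at least $\ell-2R=(1-2/\pi)\ell-2>n/7$
edges. So if $T[a,b]$ contains no deleted edge, it has fewer than $t$ edges,
and the stretch is at most $t$. Otherwise $|ab|>\theta$, and $T[a,b]$ enters
and leaves $P$ in different subpaths. It has at most $u$ edges outside $P$,
and so
\[
 d_{T^*}(a,b)\le u|ab|+2R+1+s(\theta)/2\le u|ab|+\theta(t-u)\le t|ab|.
\]

Now suppose that \eqref{eq:star} fails throughout $[2/\pi,3/\pi]$. For
$\theta\ge3/\pi$ we use $s(\theta)\ge s(3/\pi)$. Summing the identity
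$1=|e|\bigl(1+\int_{|e|}^1\theta^{-2}d\theta\bigr)$ over the edges of $P$
gives
\[
 m=\ell+\int_0^1\frac{s(\theta)}{\theta^2}\,d\theta
  \ge\ell+\alpha(t-u)-(4R+2)\Bigl(\frac\pi2-1\Bigr)
  \ge\Bigl(\frac4\pi-1\Bigr)\ell+\alpha(t-u)-4,
\]
where $\alpha:=2\ln(3/2)+2-6/\pi=0.901\ldots<1$. Hence
$n>m+u\ge(4/\pi-1+\alpha)t-4>1.174\,t-4$, which is false for $n\ge700$.
\end{proof}

\section{Points in convex position}

Let $S$ be in convex position. We assume that $S$ is not collinear, since
otherwise a path has dilation~$1$. Choose coordinates so that $(0,0)$ and
$(1,0)$ form a diametral pair, and let $h\le1$ be the largest value of $|y|$
on $S$. These two \emph{tips} split the boundary of the convex hull into an
upper and a lower \emph{chain}. On each chain, $|y|$ is a concave function
of $x\in[0,1]$. A \emph{boundary edge} joins consecutive points of $S$.

\begin{lemma}\label{lem:arcs}
Two points $a,b$ on the same chain are joined by an arc of that chain of
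length at most $8|ab|$. Any two boundary points $a,b$ are joined by a boundary
arc of length at most $40|ab|/h$.
\end{lemma}
\begin{proof}
Let $a,b$ be on the upper chain, with $\xi:=x(b)-x(a)\ge0$. The arc rises by
some $\alpha\ge0$ and then falls by some $\alpha'\ge0$. Its length is at most
$\xi+|y(a)-y(b)|+2\min\{\alpha,\alpha'\}$, so it suffices to show that
$\min\{\alpha,\alpha'\}\le3\xi$. This is clear if $\xi\ge1/3$. Otherwise
$x(a)\ge1/3$ or $x(b)\le2/3$. By concavity, the slopes on the arc are at most
$3$ in the first case, and at least $-3$ in the second.

For points on different chains, we may assume that the upper chain attains
height $h$, that it contains $a$, and that $x(a)\le1/2$. Then
$|ab|\ge y(a)\ge h\,x(a)$. So $a$ and $b$ are within $2|ab|/h$ and $3|ab|/h$
of the left tip, respectively, and we apply the first claim twice.
\end{proof}

\subsection{Flat polygons and the case $k>0$}

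We will hang short runs of each chain from the $x$-axis, in the spirit of
shallow-light trees~\cite{KRY2}. To remove the resulting Steiner points, we
use a theorem of Gupta~\cite{G}: for any weighted tree and any subset $S$ of
its vertices, there is a weighted tree on $S$ whose distances are between $1$
and $8$ times the original ones. If the original tree is geometric, then
giving the new edges their Euclidean lengths can only decrease distances.

\begin{lemma}\label{lem:flat}
For every real $\sigma>0$ and every integer $m\ge2$,
\[
 \Delta(S,0)=O\bigl(\sigma+e^{n/\sigma}(1+nh)\bigr)\quad\text{and}\quad
 \Delta(S,\lfloor n/m\rfloor+2)=O\bigl(\sigma+e^{m/\sigma}\bigr).
\]
\end{lemma}
\begin{proof}
The \emph{middle edge} of a chain is its longest edge meeting the strip
$1/3\le x\le2/3$. It has length at least $1/(3n)$. We scan each chain from
both tips up to the middle edge, and divide the vertices into \emph{runs}.
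The first vertex $p$ of a run is joined vertically to the segment between the
tips, and has depth $D(p):=|y(p)|$. When the scan proceeds from $p$ to $q$, we
\emph{drop} the edge $pq$ if $\sigma|pq|\ge D(p)$, and start a new run at $q$.
Otherwise we keep $pq$, and put $D(q):=D(p)+|pq|<(1+1/\sigma)D(p)$. The
segment, the vertical edges, and the runs form a Steiner tree $Y$. For all
$a,b\in S$,
\begin{equation}\label{eq:steiner}
 d_Y(a,b)\le|ab|+2D(a)+2D(b).
\end{equation}

If $p$ precedes $q$ in a scan, then $|y(p)|\le3|y(q)|$ by concavity, because a
scan stays within horizontal distance $2/3$ of its tip. Hence
$D(q)\le3e^{n/\sigma}|y(q)|$ for every $q$. We now apply~\eqref{eq:steiner}
three times.
\begin{itemize}
\item Points $a,b$ on different chains satisfy $|y(a)|+|y(b)|\le|ab|$, so
their stretch is $O(e^{n/\sigma})$.
\item A dropped edge $pq$ has $D(p)\le\sigma|pq|$ and
$D(q)=|y(q)|\le(\sigma+1)|pq|$, so its stretch is $O(\sigma+1)$.
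\item A middle edge has stretch $O(1+nhe^{n/\sigma})$.
\end{itemize}
By Lemma~\ref{lem:arcs}, the stretch of a pair on one chain is at most eight
times the largest stretch of a boundary edge. Gupta's theorem now gives the
first bound.

For the second bound, we also end a run as soon as it has $m$ vertices, and
set aside the next edge. At most $n/m$ edges are set aside, and now
$D(q)\le3e^{m/\sigma}|y(q)|$. After applying Gupta's theorem, we add these
edges and the two middle edges to the tree.
\end{proof}

\begin{theorem}\label{thm:convexk}
For $1\le k<n$,
$\displaystyle\delta_C(n,k)=\Theta\Bigl(\frac{n}{k\log(2n/k)}\Bigr)$.
\end{theorem}
\begin{proof}
For $k\ge3$, use the second bound of Lemma~\ref{lem:flat} with
$m=\lceil n/(k-2)\rceil$ and $\sigma=2m/\ln m$. Let $k\le2$. If
$h\le n^{-1/2}$, the first bound with $\sigma=4n/\ln n$ gives $O(n/\log n)$.
Otherwise the boundary cycle has dilation $O(\sqrt n)$ by
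Lemma~\ref{lem:arcs}.

The lower bound is that of Aronov et al.~\cite[Theorem~3]{A}, who state it
with $\log n$ in the denominator. Their construction consists of $k+1$ distant
copies of a set of about $m=n/(k+1)$ points on two parallel lines, on which
every tree has dilation $\Omega(m/\log m)$. Some copy induces a tree or a
disconnected graph, so the construction gives the bound as stated here.
\end{proof}

\subsection{The sharp constant for trees}

\begin{theorem}\label{thm:convex}
$\delta_C(n,0)=(2/\pi+o(1))\,n$.
\end{theorem}

The lower bound is from~\cite{A}. For the upper bound, fix $\tau>2/\pi$ and
$0<\eps<1$, and put $t:=\tau n$. We show that $\Delta(S,0)\le t/\cos\eps$ for
all large $n$. The idea is to grow a tree along the boundary in two
directions. If this process gets stuck, then we can turn a long chord through
a full circle, and this forces $S$ to have too many points.

Fix $\mu$ with $2/\tau<\mu<\pi$, and an integer $K\ge1500$ with
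$(1+500/K)\mu<\pi$.

\paragraph{Preparing the boundary.}
If $h\le h_0<1$, then Lemma~\ref{lem:flat} with $\sigma=2n/\ln(1/h_0)$ gives
dilation $O\bigl(n/\ln(1/h_0)+h_0^{-1/2}+nh_0^{1/2}\bigr)$. For a small
absolute constant $h_0$ and large $n$, this is at most $n/2$. So we assume
$h>h_0$. By Lemma~\ref{lem:arcs}, the shorter arc between boundary points $a$
and $b$ has length at most $A|ab|$, where $A:=40/h_0$. From here on, implied
constants may depend on $A$, $\tau$, $\eps$ and~$K$.

Rescale so that the perimeter is $1$, and let $\gamma$ be the $1$-periodic
parametrization of the boundary by arc length. If some boundary edge has
length at least $A/t$, we delete it from the boundary cycle. Pairs whose
shorter arc avoids this edge have stretch at most $A$. All other pairs are at
distance at least $1/t$, and so have stretch at most $t$. We may therefore
assume that all boundary edges have length $O(1/n)$.

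Call a boundary edge \emph{straight} if the exterior angles within arc
distance $A(K+1)/t$ of it sum to at most $\eps$. Every other edge lies in an
arc of length $O(1/n)$ whose exterior angles sum to more than $\eps$. A
maximal disjoint family of such arcs has fewer than $2\pi/\eps$ members, and
every edge that is not straight is within arc distance $O(1/n)$ of a member.
These edges thus have total length $O(1/n)$.

For $i\in\mathbb Z$, let $q_i:=\gamma(i/K)$ and
$I_i:=\gamma\bigl([i/K,(i+1)/K)\bigr)$, and let $n_i:=|S\cap I_i|$. We
\emph{reserve} the $K$ longest straight edges contained in $I_i$, and let
$g_i$ be the length of the shortest of them. Apart from a length of $O(1/n)$,
the piece $I_i$ consists of at most $n_i$ edges of length at most $g_i$. Hence
$n_ig_i\ge1/K-O(1/n)$. With $r_i:=tg_i/2$ we obtain, for large $n$,
\begin{equation}\label{eq:budget}
 \sum_{i=1}^K\frac1{Kr_i}\le\frac{2}{t}\,(1+o(1))\sum_{i=1}^Kn_i\le\mu.
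\end{equation}

\paragraph{Sweeps.}
Put $c(i,j):=|q_iq_j|$ and $\rho_i:=r_i-4/K$. A \emph{state} is a pair of
integers $(i,j)$ with $i<j\le i+K$, and it is \emph{final} if $j=i+K$. From a
state that is not final, we may move
\[
 \text{to }(i,j+1)\text{ if }c(i,j)\le\rho_i,\qquad\text{and}\qquad
 \text{to }(i-1,j)\text{ if }c(i,j)\le\rho_j.
\]
The index that stays fixed is the \emph{pivot} of the move. A \emph{sweep} is
a sequence of moves starting at any state of the form $(i,i+1)$. A state is
\emph{reachable} if some sweep ends there.

\begin{lemma}\label{lem:sweeptree}
If a final state is reachable, then $\Delta(S,0)\le t/\cos\eps$.
\end{lemma}
\begin{proof}
We follow the sweep. At state $(i,j)$ we have a tree on the points of a
boundary arc running from some $a\in I_i$ to some $b\in I_j$, and $ab$ is an
edge of this tree. Initially $a$ is the last point of $S$ in $I_i$, and $b$ is
the first one in $I_{i+1}$.

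Consider a move with pivot $i$; the other kind is symmetric. Going backwards
from $a$, let $a'a''$ be the next reserved edge, where $a'$ is met first. This
edge lies in $I_i$, because the arc entered $I_i$ at its last point and there
are only $K-1$ moves. If the move is not the last one, let $b'$ be the first
point of $S$ in $I_{j+1}$. We add the boundary edges from $a'$ to $a$, those
from $b$ to $b'$, and the chord $a''b'$. The new ends of the arc are $a''$ and
$b'$. The edge $a'a''$ is \emph{skipped}, and the distance between its
endpoints in the tree is at most
\[
 \frac1K+|ab|+\frac2K+|b'a''|\le2c(i,j)+\frac8K\le2r_i\le t|a'a''|.
\]
In the last move we add all remaining boundary edges except $a'a''$. That
distance is then at most $|ab|+2/K$, and the same bound holds.

The final tree contains all boundary edges except the skipped ones, which are
straight and have stretch at most $t$. Its total length is at most $K+1$, so
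pairs at distance at least $(K+1)/t$ have stretch at most $t$. For any other
pair, the shorter arc has length at most $A(K+1)/t$. If this arc contains no
skipped edge, the stretch is at most $A$. If it does, then it turns by at most
$\eps$, so its length is at most $1/\cos\eps$ times that of its chord. The
stretch is then at most $t/\cos\eps$.
\end{proof}

Assume from now on that no final state is reachable. Define
\begin{align*}
 F(i)&:=\max\{j:(i',j)\text{ is reachable for some }i'\le i\},\\
 F^*(j)&:=\min\{i:(i,j')\text{ is reachable for some }j'\ge j\}.
\end{align*}
The function $F$ is nondecreasing, with $i<F(i)<i+K$ and $F(i+K)=F(i)+K$.
Moreover, $j\le F(i)$ if and only if $F^*(j)\le i$.

\begin{lemma}\label{lem:blocked}
For all $i$ and $j$, we have $c(i,F(i))>\rho_i$ and $c(F^*(j),j)>\rho_j$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. Let $j:=F(i)$, and
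suppose that $c(i,j)\le\rho_i$. Take a sweep ending at $(i^*,j)$ with
$i^*\le i$. If it visits a state with first index $i$, let $(i,j_0)$ be such a
state. Otherwise its first index is always less than $i$, and we put
$j_0:=i+1$. In both cases $(i,j_0)$ is reachable. Also, for $j_0\le l<j$, the
sweep increases its second index from $l$ to $l+1$ using a pivot that is at
most~$i$.

If $c(i,l)\le\rho_i$ for all $j_0\le l\le j$, then pivot $i$ takes us from
$(i,j_0)$ to $(i,j+1)$, contradicting the definition of $F$. Otherwise let $l$
be the largest index in this range with $c(i,l)>\rho_i$, so that $l<j$. The
sweep moves from $(i',l)$ to $(i',l+1)$ for some $i'$ with $i^*\le i'\le i$.
Then $c(i',l)\le\rho_{i'}$, and hence $i'<i$.

For $l<l'\le j$ we have $i'<i<l<l'<i'+K$. The chords $q_{i'}q_l$ and
$q_iq_{l'}$ therefore intersect, and the triangle inequality gives
\[
 c(i',l')\le c(i',l)+c(i,l')-c(i,l)<c(i',l)\le\rho_{i'}.
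\]
So pivot $i'$ takes us from $(i',l)$ to $(i',j+1)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemma~\ref{lem:sweeptree}, it remains to derive a contradiction from our
assumption. We move two parameters $x$ and $y$ at unit speed, one at a time.
For $i=0,\dots,K-1$, we first move $x$ from $i/K$ to $(i+1)/K$ while
$y=F(i)/K$, and then move $y$ to $F(i+1)/K$. Each parameter increases by $1$
in total, and $0\le y-x<1$ throughout. Thus $z:=\gamma(y)-\gamma(x)$ traces a
closed curve of length~$2$.

Put $\beta:=5/K$. While $x$ moves from $i/K$ to $(i+1)/K$,
Lemma~\ref{lem:blocked} gives $|z|+\beta>r_i$. While $y$ moves from $(j-1)/K$
to $j/K$, we have $x=F^*(j)/K$, so the lemma gives $|z|+\beta>r_j$. Each
residue modulo $K$ occurs once as $i$ and once as $j$. By~\eqref{eq:budget},
\begin{equation}\label{eq:turn}
 \oint\frac{|dz|}{|z|+\beta}\le2\mu<2\pi.
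\end{equation}
Since the curve has length $2$, the maximum of $|z|+\beta$ exceeds $1/\pi$.
Since the curve is closed, \eqref{eq:turn} also shows that the maximum and
minimum of $\ln(|z|+\beta)$ differ by less than $\pi$. Therefore
$|z|>e^{-\pi}/\pi-\beta>1/100$ throughout. In particular $0<y-x<1$.

We can thus deform $y$ linearly into $x+1/2$ without $z$ ever vanishing. The
curve $x\mapsto\gamma(x+1/2)-\gamma(x)$ changes sign after half a period, so
its winding number around the origin is odd. Hence our curve winds around the
origin too, and
\[
 2\pi\le\oint\frac{|dz|}{|z|}\le(1+100\beta)\cdot2\mu<2\pi
\]
by the choice of $K$. This contradiction completes the proof.
\end{proof}

\section{Open problems}

We conjecture that $\delta(n,0)=(2/\pi+o(1))n$ for arbitrary point sets. Our
sweep does not prove this, because in a general set a second chain of points
may bypass a skipped edge, and that chain would have to be cut as well. The
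leading constants for $k>0$ are also unknown.

The graph of Theorem~\ref{thm:main} may have crossings, unlike the planar
construction of degree four in~\cite{BRS}. Removing them for all $k$ would
give plane spanners of degree three with constant dilation, whose existence
is, as far as we know, still open~\cite{BBC}.

\end{document}
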